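\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\tfG}{\widetilde{\mathsf{G}}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{^{\mathrm{h}}}
\newcommand{\sk}{^{\mathrm{sk}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator*{\Av}{Av}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

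\begin{document}

\title[Depth-zero base change via the Cayley transform]
{Depth-zero base change for unramified $U(2,1)$\\ via the Cayley transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adler and Lansky that quadratic
base change for unramified $U(2,1)$ is compatible with depth-zero types.
The proof averages the character identity that defines base change over
cosets of the pro-$p$-radical of a parahoric subgroup.  It applies to
every residue field of odd order, and it assumes nothing about
preservation of depth.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $E/F$ be a cyclic extension of finite or local fields, and
$\underline{G}$ a reductive $F$-group.  Base change, where it is known
to exist, carries representations of $G=\underline{G}(F)$ to
Galois-invariant representations of $\tG=\underline{G}(E)$.  It is
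usually characterized by an identity between a character and a twisted
character, of the kind first found by Shintani~\cite{shintani}.  When
$E/F$ is an unramified extension of $p$-adic fields, the finite and
$p$-adic theories meet.  A depth-zero representation of $G$ contains a
representation of a finite reductive group, and one can ask whether the
lift of the first contains the lift of the second.

Adler and Lansky~\cite{al-unram} showed that it does when
$\underline{G}$ is the unitary group in three variables attached to an
unramified quadratic extension, a group for which base change was
constructed by Rogawski~\cite{rogawski}.  They determine the members of
every depth-zero packet, compute the lift of each packet, and then
compare types case by case.  In later work~\cite{al-ram} they treat the
ramified unitary group and conjecture the same compatibility in general.

The purpose of this note is to prove their theorem without computing any
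packet or any lift.  The character identity for $G$ holds between
integrable functions, so we may average it over cosets of the
pro-$p$-radical of a parahoric subgroup.  The result turns out to be the
character identity for the finite reductive quotient, and the theorem
then follows from Schur orthogonality.  To compare the two averages, we
observe that on elements $1+X$, with $X$ skew-Hermitian, the norm map is
the Cayley transform $(1+X)(1-X)^{-1}$, and that this transform
preserves measure.

The idea that an unramified norm map respects integration over compact
open subgroups goes back to Kottwitz~\cite{kottwitz}.  The closest
precedent for our argument is due to Scholze~\cite[\S3]{scholze}.  He
proves the analogue of Proposition~\ref{prop:average} for principal
congruence subgroups of $\GL(2)$, by counting conjugacy classes in finite
quotients, and applies it to characters.  For twisted endoscopy of
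classical groups, Ganapathy and Varma~\cite{gv} and Oi~\cite{oi} match
the characteristic functions of congruence and Moy--Prasad subgroups by
semisimple descent, and use this to study depth.  Atobe, Oi, and
Yasuda~\cite{aoy} do the same for the subgroups that define newforms.
The use of the Cayley transform in this subject is standard, and a
scalar chosen so as to avoid finitely many eigenvalues, as in our
Lemma~\ref{lem:normal-form}, is used to solve the norm equation
in~\cite[\S2]{aoy}.

Throughout, $F$ has characteristic zero and its residue field has odd
order $q$.  In~\cite{al-unram} it is also assumed that $q$ is at least
$59$, and that base change and endoscopic transfer preserve depth zero.
We need neither assumption.  On the other hand, we do not recover the
explicit list of packets and lifts given there.

In \S\ref{sec:prelim}, we fix notation and state the results that we
quote.  Apart from the local integrability of characters, these are the
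basic properties of the three notions that appear in the theorem:
$p$-adic base change, finite base change, and types.  No result
of~\cite{al-unram} is used.  In \S\ref{sec:cayley}, we compare averages
on $\tG$ and on $G$.  In \S\ref{sec:types}, we deduce the following
theorem, in which $G_x$ is a parahoric subgroup of $G$, $\fG_x$ is its
finite reductive quotient, and $\infl$ denotes inflation.

\begin{thm}
\label{thm:main}
Let $\Pi$ be an $A$-packet or an $L$-packet for $G$, with base change
lift $\tilde\pi$.  Let $\sigma$ be an irreducible cuspidal
representation of $\fG_x$, with base change lift $\tilde\sigma$ to
$\tfG_x$.  If some $\pi\in\Pi$ contains $(G_x,\infl(\sigma))$, then
$\tilde\pi$ contains $(\tG_x,\infl(\tilde\sigma))$.
\end{thm}

This contains \cite[Theorem~1.1]{al-unram}.  For tempered packets we
obtain more: a formula that relates the multiplicities on the two sides,
whether or not $\sigma$ is cuspidal (Proposition~\ref{prop:mult}).

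\section{Preliminaries}
\label{sec:prelim}

\subsection{The unitary group}
\label{sub:notation}
Let $F$ be a finite extension of $\mathbb{Q}_p$, with $p$ odd, and let
$E/F$ be the unramified quadratic extension.  Write $\OK$ for the ring
of integers of $E$, $\pp$ for its prime ideal, and $k_E\supset k_F$ for
the residue fields.  The group $k_E^1$ of elements of norm one has order
$q+1$, where $q=|k_F|$.

Let $\Phi$ be the antidiagonal matrix with entries $1,-1,1$.  For a
$3\times3$ matrix $g$ over $E$, let $g^*$ be the matrix obtained by
applying Galois conjugation to the entries of $\Phi\,{}^tg\,\Phi^{-1}$.
Then $*$ is an anti-involution, and on scalars it is Galois conjugation.
The generator $\eps$ of $\Gamma=\Gal(E/F)$ acts on $\tG=\GL(3,E)$ by
$\eps(g)=(g^*)^{-1}$, and $G$ is its group of fixed points.  Thus
\emph{$\eps$-conjugation} by $g$ is the map
$$
\delta\longmapsto g\,\delta\,\eps(g)^{-1}=g\,\delta\, g^*.
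$$
Let $\tB$ and $\tM$ be the upper triangular and diagonal subgroups of
$\tG$, and let $B$ and $M$ be their intersections with $G$.  The maximal
compact subgroups of $M$ and $\tM$ are denoted $M_0$ and $\tM_0$.  For a
character $\lambda$ of $M$, define a character of $\tM$ by
$\tilde\lambda(m)=\lambda(m\,\eps(m))$.  Parabolic induction is
normalized.

\subsection{Parahoric subgroups}
\label{sub:parahoric}
The building of $G$ is a tree, and $G$ is transitive on its edges.  We
may therefore assume that $x$ lies in the standard open edge $\F$, or is
one of its endpoints $y$ and $z$.  In these three cases, respectively,
let $A$ be the order
$$
\begin{pmatrix}\OK&\OK&\OK\\ \pp&\OK&\OK\\ \pp&\pp&\OK\end{pmatrix},
\qquad
\begin{pmatrix}\OK&\OK&\OK\\ \OK&\OK&\OK\\ \OK&\OK&\OK\end{pmatrix},
\qquad
\begin{pmatrix}\OK&\OK&\pp^{-1}\\ \pp&\OK&\OK\\ \pp&\pp&\OK\end{pmatrix}.
$$
Let $J$ be the Jacobson radical of $A$, and put $\fA=A/J$.  Both $A$ and
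$J$ are stable under $*$, and $\fA$ is a product of matrix algebras over
$k_E$ whose sizes add up to $3$.  The parahoric subgroups at $x$ and
their pro-$p$-radicals are
$$
\tG_x=A^\times,\qquad \tG_{x+}=1+J,\qquad
G_x=G\cap\tG_x,\qquad G_{x+}=G\cap\tG_{x+}.
$$
The reductive quotient of $\tG_x$ is $\tfG_x=\fA^\times$, and that of
$G_x$ is the group $\fG_x$ of $\eps$-fixed points in $\tfG_x$.  In the
three cases, $\fG_x$ is $k_E^\times\times k_E^1$, $U(3)(k_F)$, and
$(U(2)\times U(1))(k_F)$.  A bar denotes reduction modulo $J$.

\subsection{Base change for the finite groups}
\label{sub:finite}
Write $\theta_W$ for the character of a representation $W$.  For
$d\in\tfG_x$, the conjugacy class of $d\,\eps(d)$ meets $\fG_x$ in a
single conjugacy class $\bar\N(d)$, which depends only on the
$\eps$-conjugacy class of $d$.  Since $p$ is odd, a theorem of
Kawanaka~\cite{kawanaka} provides a bijection $\tau\mapsto\tilde\tau$
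from the irreducible representations of $\fG_x$ to the $\eps$-invariant
irreducible representations of $\tfG_x$, such that
\begin{equation}
\label{eq:finite}
\theta_{\tilde\tau}(d\eps)=\theta_\tau(\bar\N(d))
\qquad(d\in\tfG_x)
\end{equation}
for one of the two extensions of $\tilde\tau$ to $\tfG_x\rtimes\Gamma$.
We always use that extension.  This identity is the definition of the
base change lift $\tilde\tau$.  When $\fG_x$ is a torus, it says that
$\tilde\tau=\tau\circ\bar\N$.

\subsection{Base change for $G$}
\label{sub:bc}
The character $\theta_\pi$ of an irreducible admissible representation
$\pi$ of $G$ is represented by a locally integrable function, defined on
the regular semisimple elements~\cite{hc}.  Suppose that an irreducible
admissible representation $\tilde\pi$ of $\tG$ has been extended to
$\tG\rtimes\Gamma$.  Its twisted character
$f\mapsto\tr(\tilde\pi(f)\tilde\pi(\eps))$ is likewise represented by a
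locally integrable function $\theta_{\tilde\pi,\eps}$~\cite{clozel}.
This function is defined at those $\delta$ for which
$\delta\,\eps(\delta)$ is regular semisimple, and it is invariant under
$\eps$-conjugation.  For a function $\Theta$ on the regular semisimple
elements of $G$, the equation $\theta_{\tilde\pi,\eps}=\Theta\circ\N$
means that $\theta_{\tilde\pi,\eps}(\delta)=\Theta(\gamma)$ whenever
such an element $\gamma$ is conjugate in $\tG$ to
$\delta\,\eps(\delta)$.

Each packet $\Pi$ for $G$ is a tempered $L$-packet, or consists of one
nontempered representation, or is an $A$-packet $\{\pi^n,\pi^s\}$ with
$\pi^n$ nontempered and $\pi^s$ supercuspidal.  Its base change lift
$\tilde\pi$ is an irreducible, $\eps$-invariant representation of $\tG$
with the following properties~\cite[\S\S12.5, 12.7, 13.1, 13.2]{rogawski}.
(For the first two, see also~\cite[Theorem~3.2.1]{mok}.)
\begin{enumerate}[(BC1)]
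\item If $\Pi$ is a tempered $L$-packet, then
$\theta_{\tilde\pi,\eps}=\bigl(\sum_{\pi\in\Pi}\theta_\pi\bigr)\circ\N$
for a suitable extension of $\tilde\pi$ to $\tG\rtimes\Gamma$.
\item If $\Pi=\{\pi^n,\pi^s\}$, then
$\theta_{\tilde\pi,\eps}=(\theta_{\pi^s}-\theta_{\pi^n})\circ\N$ for a
suitable extension.
\item If $\Pi$ has a nontempered member, and this member is the
Langlands quotient of $\ind_B^G\lambda$, then $\tilde\pi$ is the
Langlands quotient of $\ind_{\tB}^{\tG}\tilde\lambda$.
\end{enumerate}
For a nontempered singleton, (BC3) is the definition of the lift, and we
do not assume that any character identity holds.

\subsection{Depth-zero types}
\label{sub:types}
Let $\sigma$ be an irreducible cuspidal representation of $\fG_x$.  We
use two standard facts~\cite[\S6]{moy-prasad}, \cite{morris}.
\begin{enumerate}[(T1)]
\item If $x$ is a vertex, then every irreducible representation of $G$
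that contains $(G_x,\infl(\sigma))$ is supercuspidal.
\item If $x\in\F$, so that $\fG_x$ is a quotient of $M_0$, then an
irreducible representation of $G$ contains $(G_x,\infl(\sigma))$ if and
only if it is a subquotient of $\ind_B^G\mu$ for some character $\mu$
with $\mu|_{M_0}=\infl(\sigma)$.  The same holds for $\tG$ and the
characters of $\tfG_x$.
\end{enumerate}

\section{The norm map and the Cayley transform}
\label{sec:cayley}

Write $A\he$ and $A\sk$ for the sets of $X\in A$ with $X^*=X$ and
$X^*=-X$, and define $J\he$ and $J\sk$ similarly.  Since $2$ is a unit,
$A=A\he\oplus A\sk$ and $J=J\he\oplus J\sk$.  If $X\in A\sk$ and $1+X$
is a unit of $A$, then so is $1-X=(1+X)^*$, and the Cayley transform
$$
c(X)=(1+X)(1-X)^{-1}=2(1-X)^{-1}-1
$$
lies in $G_x$.  For $a\in\OK^\times$ and $\delta=a(1+X)$, we have
\begin{equation}
\label{eq:norm}
\delta\,\eps(\delta)=(a/a^*)\,c(X)\in G_x.
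\end{equation}
Call such elements $\delta\in\tG_x$ \emph{standard}.

\begin{lem}
\label{lem:normal-form}
Every element of $\tfG_x$ is $\eps$-conjugate to the image of a standard
element.
\end{lem}

\begin{proof}
Let $d\in\tfG_x$.  The polynomial $\det(d+td^*)$ has degree $3$ in $t$,
and $q+1>3$, so some $t\in k_E^1$ is not a root.  Write $t=a/a^*$ with
$a\in k_E^\times$.  The Hermitian part of $a^{-1}d$ is
$h=(2a)^{-1}(d+td^*)$, which is invertible.  Since $h\,\eps(h)=1$,
Lang's theorem gives $g\in\tfG_x$ with $h=g\,\eps(g)^{-1}=gg^*$.  Hence
$g^{-1}d\,(g^{-1})^*=a(1+X)$ for some $X\in\fA$ with $X^*=-X$.  Now lift
$a$ to $\OK^\times$ and $X$ to $A\sk$.
\end{proof}

We give each coset of a compact group its invariant probability measure,
and write $\Av$ for the integral.  For $\delta\in\tG_x$, the
multiplicative and additive measures on $\delta\tG_{x+}=\delta+J$ agree,
because multiplication by a unit is an automorphism of the compact
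group~$A$.

\begin{lem}
\label{lem:cayley}
Suppose that $X_0\in A\sk$ and $1+X_0\in A^\times$.  Then $c$ is a
measure-preserving bijection from $X_0+J\sk$ onto $c(X_0)G_{x+}$.
\end{lem}

\begin{proof}
For $X,X'\in X_0+J\sk$, we have
$$
c(X)-c(X')=2(1-X)^{-1}(X-X')(1-X')^{-1}.
$$
So for every $r\geq1$, $X\equiv X'$ modulo $J^r$ if and only if
$c(X)\equiv c(X')$ modulo $J^r$.  In particular, $c$ maps $X_0+J\sk$
injectively into $c(X_0)G_{x+}$.  If $u$ lies in the latter coset, then
$u+1$ is congruent to $2(1-X_0)^{-1}$ modulo $J$, and so is a unit.  The
element $X=(u-1)(u+1)^{-1}$ then lies in $X_0+J\sk$, and $c(X)=u$.

Thus $c$ is a bijection that matches the cosets of $A\sk\cap J^r$ with
the cosets of $G\cap(1+J^r)$.  For each $r$, these cosets divide the two
sides into the same finite number of pieces of equal measure.  As $r$
varies, they form bases for the two topologies, and the lemma follows.
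\end{proof}

\begin{prop}
\label{prop:average}
Suppose that $\theta_{\tilde\pi,\eps}=\Theta\circ\N$, where $\Theta$ is
a linear combination of irreducible characters of $G$.  Let
$\delta_0\in\tG_x$ be standard, and put
$\gamma_0=\delta_0\,\eps(\delta_0)$.  Then
$$
\Av_{\delta\in\delta_0\tG_{x+}}\theta_{\tilde\pi,\eps}(\delta)
=\Av_{\gamma\in\gamma_0G_{x+}}\Theta(\gamma).
$$
\end{prop}

\begin{proof}
Write $\delta_0=a(1+X_0)$.  The coset $\delta_0+J$ consists of the
elements $a(h+Y)$ with $h\in1+J\he$ and $Y\in X_0+J\sk$, and its measure
is the product measure.  By Fubini's theorem, it is enough to show that
for each fixed $h$, the average over $Y$ equals the right-hand side.

Since $p$ is odd, the binomial series gives $g\in1+J\he$ with $g^2=h$.
Then
$$
a(h+Y)=g\cdot a(1+X)\cdot g^*,\qquad\text{where } X=g^{-1}Yg^{-1}.
$$
The map $Y\mapsto X$ is an automorphism of the compact group $A\sk$, and
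is the identity modulo $J$.  It therefore preserves the coset $X_0+J\sk$
and its measure.  Using in turn the invariance of
$\theta_{\tilde\pi,\eps}$ under $\eps$-conjugation,
equation~\eqref{eq:norm}, and Lemma~\ref{lem:cayley}, we obtain
$$
\Av_{Y}\theta_{\tilde\pi,\eps}\bigl(a(h+Y)\bigr)
=\Av_{X}\theta_{\tilde\pi,\eps}\bigl(a(1+X)\bigr)
=\Av_{X}\Theta\bigl((a/a^*)\,c(X)\bigr)
=\Av_{\gamma\in\gamma_0G_{x+}}\Theta(\gamma).
$$
Here $X$ and $Y$ run over $X_0+J\sk$.  The last integrand is integrable
and defined almost everywhere, so the same is true of the other three.
\end{proof}

\section{Base change and types}
\label{sec:types}

\subsection{A multiplicity formula}

\begin{prop}
\label{prop:mult}
Suppose that
$\theta_{\tilde\pi,\eps}=\bigl(\sum_{\pi\in\Pi}n_\pi\theta_\pi\bigr)\circ\N$
for some constants $n_\pi$.  Then for every irreducible representation
$\sigma$ of $\fG_x$,
\begin{equation}
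\label{eq:mult}
\tr\bigl(\eps\bigm|\Hom_{\tG_x}(\infl(\tilde\sigma),\tilde\pi)\bigr)
=\sum_{\pi\in\Pi}n_\pi\dim\Hom_{G_x}(\infl(\sigma),\pi).
\end{equation}
In particular, if the right-hand side is nonzero, then $\tilde\pi$
contains $(\tG_x,\infl(\tilde\sigma))$.
\end{prop}

\begin{proof}
Put $\tV=\tilde\pi^{\tG_{x+}}$ and $V_\pi=\pi^{G_{x+}}$.  These are
finite-dimensional representations of $\tfG_x\rtimes\Gamma$ and $\fG_x$.
Let $\delta_0$ and $\gamma_0$ be as in Proposition~\ref{prop:average}.
The average of $\pi$ over $\gamma_0G_{x+}$ is the projection onto
$V_\pi$ followed by $\pi(\gamma_0)$.  So the average of $\theta_\pi$
over this coset is $\theta_{V_\pi}(\bar\gamma_0)$.  In the same way, the
average of $\theta_{\tilde\pi,\eps}$ over $\delta_0\tG_{x+}$ is
$\theta_{\tV}(\bar\delta_0\eps)$.  Proposition~\ref{prop:average} now
says that
$$
\theta_{\tV}(d\eps)=\sum_{\pi\in\Pi}n_\pi\,\theta_{V_\pi}(\bar\N(d))
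$$
for $d=\bar\delta_0$.  Both sides are invariant under $\eps$-conjugation
of $d$, so by Lemma~\ref{lem:normal-form} the equation holds for all
$d\in\tfG_x$.

For each irreducible representation $\tau$ of $\fG_x$, put
$m_\tau=\sum_\pi n_\pi\dim\Hom_{\fG_x}(\tau,V_\pi)$.  From
\eqref{eq:finite}, we get
\begin{equation}
\label{eq:expand}
\theta_{\tV}(d\eps)=\sum_\tau m_\tau\,\theta_{\tilde\tau}(d\eps)
\qquad(d\in\tfG_x).
\end{equation}
For any finite-dimensional representation $W$ of $\tfG_x\rtimes\Gamma$,
averaging over $\tfG_x$ projects $\Hom_{\mathbb{C}}(\tilde\sigma,W)$
onto its invariants, and so
$$
\Av_{d\in\tfG_x}\theta_W(d\eps)\,
\theta_{\tilde\sigma}\bigl((d\eps)^{-1}\bigr)
=\tr\bigl(\eps\bigm|\Hom_{\tfG_x}(\tilde\sigma,W)\bigr).
$$
When $W=\tilde\tau$, Schur's lemma and the injectivity of
$\tau\mapsto\tilde\tau$ show that this is $1$ if $\tau\cong\sigma$, and
$0$ otherwise.  Multiplying \eqref{eq:expand} by
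$\theta_{\tilde\sigma}((d\eps)^{-1})$ and averaging therefore gives
$\tr(\eps\mid\Hom_{\tfG_x}(\tilde\sigma,\tV))=m_\sigma$, which is
\eqref{eq:mult}.
\end{proof}

We can now prove Theorem~\ref{thm:main}.  Let $\pi\in\Pi$ contain the
type $(G_x,\infl(\sigma))$.

\subsection{Tempered representations}
Suppose that $\pi$ is tempered.  If $\Pi$ is a tempered $L$-packet, then
by (BC1) we may take every coefficient in Proposition~\ref{prop:mult} to
be $1$.  The right-hand side of \eqref{eq:mult} is then positive.

Otherwise $\Pi=\{\pi^n,\pi^s\}$ and $\pi=\pi^s$, and we apply the
proposition to (BC2).  Since $\pi^s$ is supercuspidal, $x$ is a vertex
by (T2).  Since $\pi^n$ is not supercuspidal, it does not contain
$(G_x,\infl(\sigma))$, by (T1).  The right-hand side of \eqref{eq:mult}
is again positive.  In both cases, $\tilde\pi$ contains
$(\tG_x,\infl(\tilde\sigma))$.

\subsection{Nontempered representations}
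Suppose that $\pi$ is not tempered.  Then it is the Langlands quotient
of some $\ind_B^G\lambda$, and by (BC3), $\tilde\pi$ is a quotient of
$\ind_{\tB}^{\tG}\tilde\lambda$.  By (T1), $x$ lies in $\F$.  By (T2),
$\pi$ is a subquotient of $\ind_B^G\mu$ for some $\mu$ with
$\mu|_{M_0}=\infl(\sigma)$.  Uniqueness of cuspidal support gives
$\mu={}^w\lambda$ for some $w$ in the normalizer of $M$ in $G$.  Since
$\eps(w)=w$, we have $\tilde\mu={}^w\tilde\lambda$.  Conjugate
characters induce representations with the same irreducible
subquotients, so $\tilde\pi$ is a subquotient of
$\ind_{\tB}^{\tG}\tilde\mu$.  Finally,
$$
\tilde\mu|_{\tM_0}=\infl(\sigma\circ\bar\N)=\infl(\tilde\sigma),
$$
and (T2) for $\tG$ shows that $\tilde\pi$ contains
$(\tG_x,\infl(\tilde\sigma))$.  This completes the proof of
Theorem~\ref{thm:main}. \qed

\begin{rem}
Every depth-zero representation contains a depth-zero
type~\cite{moy-prasad}.  So if a packet has a member of depth zero, then
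Theorem~\ref{thm:main} shows that its lift has nonzero $\tG_{x+}$-fixed
vectors for some $x$, and hence has depth zero.  This was a hypothesis
in~\cite{al-unram}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{al-unram}
J.~D. Adler, J.~M. Lansky, Depth-zero base change for unramified
$U(2,1)$, J. Number Theory 114 (2005) 324--360; arXiv:math/0601695.

\bibitem{al-ram}
J.~D. Adler, J.~M. Lansky, Depth-zero base change for ramified $U(2,1)$,
Trans. Amer. Math. Soc. 362 (2010) 5569--5599.

\bibitem{aoy}
H.~Atobe, M.~Oi, S.~Yasuda, Local newforms for generic representations
of unramified odd unitary groups and fundamental lemma,
arXiv:2206.09515.

\bibitem{clozel}
L.~Clozel, Characters of non-connected, reductive $p$-adic groups,
Canad. J. Math. 39 (1987) 149--167.

\bibitem{gv}
R.~Ganapathy, S.~Varma, On the local Langlands correspondence for split
classical groups over local function fields, J. Inst. Math. Jussieu 16
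(2017) 987--1074.

\bibitem{hc}
Harish-Chandra, Admissible Invariant Distributions on Reductive $p$-adic
Groups, with notes by S.~DeBacker and P.~J. Sally, Jr., Vol.~16 of
University Lecture Series, Amer. Math. Soc., Providence, RI, 1999.

\bibitem{kawanaka}
N.~Kawanaka, On the irreducible characters of the finite unitary groups,
J. Math. Soc. Japan 29 (1977) 425--450.

\bibitem{kottwitz}
R.~E. Kottwitz, Base change for unit elements of Hecke algebras,
Compositio Math. 60 (1986) 237--250.

\bibitem{mok}
C.~P. Mok, Endoscopic classification of representations of quasi-split
unitary groups, Mem. Amer. Math. Soc. 235 (2015), no.~1108.

\bibitem{morris}
L.~Morris, Level zero $\mathbf{G}$-types, Compositio Math. 118 (1999)
135--157.

\bibitem{moy-prasad}
A.~Moy, G.~Prasad, Jacquet functors and unrefined minimal $K$-types,
Comment. Math. Helv. 71 (1996) 98--121.

\bibitem{oi}
M.~Oi, Depth preserving property of the local Langlands correspondence
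for quasi-split classical groups in a large residual characteristic,
arXiv:1804.10901.

\bibitem{rogawski}
J.~Rogawski, Automorphic Representations of Unitary Groups in Three
Variables, Vol.~123 of Annals of Math. Studies, Princeton University
Press, Princeton, NJ, 1990.

\bibitem{scholze}
P.~Scholze, The Langlands--Kottwitz approach for the modular curve, Int.
Math. Res. Not. (2011) 3368--3425; arXiv:1003.1935.

\bibitem{shintani}
T.~Shintani, Two remarks on irreducible characters of finite general
linear groups, J. Math. Soc. Japan 28 (1976) 396--414.

\end{thebibliography}
\end{document}
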